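\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\newenvironment{proof}{\par{\it Proof.}}{ {\it Q.E.D.}\par\vskip3pt}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\title{Bounds of Optimal Order for Curves\\ in Semi-Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A curve of genus $g$ with $s$ punctures meets an ample divisor of degree $d$ on an $n$-dimensional semi-abelian variety with multiplicities at most $\binom{n+1}{2}d(2g-1+s)$, unless it lies in the divisor. This makes a theorem of Noguchi and Winkelmann explicit and is best possible up to the factor $\binom{n+1}{2}$. For abelian varieties we determine the optimal bound up to a factor $2^{2n-1}$. A bound of the same shape is proved for the local heights, at good and bad places, on every abelian variety over a complex function field. As an application we count the maps from a curve to the complement of an ample divisor.
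\end{abstract}

\section{Introduction}

Extending work of Buium [Bu98], Noguchi and Winkelmann [NW04] obtained the following uniform bound.
\smallskip

\noindent{\bf Theorem A.} {\it
Let $\bar A$ be a smooth equivariant compactification of a semi-abelian variety $A$, and let $D$ be the restriction to $A$ of a reduced ample divisor $\bar D$. For morphisms $f$ from a smooth curve $C$ to $A$ with $f(C)\not\subset D$, the multiplicities of $f^*D$ have a common bound. It is determined by the genus and the number of punctures of $C$, the dimension of $A$, the fan of $\bar A$, and the intersection numbers of $\bar D$ with the orbit closures.}
\smallskip

Their proof uses a descending chain of subvarieties over a Hilbert scheme, and gives no value for the bound. The question comes from the $abc$ problem for abelian varieties over function fields. Buium [Bu94] settled that problem in the case of trace zero, and G.~Gao [Gao26] recently settled it in general, with unspecified constants depending on the variety and the divisor. The asymptotically sharp inequalities of [Ya04] and [Gao26] involve exceptional sets and inexplicit error terms. For tori there are the explicit inequality of Brownawell--Masser [BM86] and Voloch [Vo85], quadratic in the number of monomials, and Binyamini's multiplicity estimates in terms of Newton polytopes [Bi14]. We know of no earlier explicit value for the bound of Theorem~A on abelian varieties.

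We improve Theorem A in three respects:
\begin{enumerate}
\item The bound is explicit, and its growth in the genus and the degree is optimal.
\item The fan and the intersection numbers with the boundary are not needed.
\item In the abelian case the variety and the divisor may vary along the curve and degenerate.
\end{enumerate}

Throughout, $\bar C$ is a smooth compact complex curve of genus $g$, $S\subset\bar C$ is a set of $s$ points, and $C=\bar C\setminus S$. For a finite set $T\subset\bar C$ put
\[
\chi_T=2g-2+\#T .
\]

\noindent{\bf Main Theorem.} {\it
Let $\bar A$ be a smooth projective equivariant compactification of a semi-abelian variety $A$ of dimension $n$. Let $\bar D$ be an effective nef divisor with $d=\bar D^n>0$, and let $D=\bar D\cap A$. Let $f:C\to A$ be a non-constant morphism with $f(C)\not\subset D$. Then for every finite set $T\supset S$
\[
\sum_{x\in T\setminus S}\mult_xf^*D\le\binom{n+1}{2}\,d\,\chi_T .
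\]
In particular $\mult_xf^*D\le\binom{n+1}{2}d(2g-1+s)$ for all $x\in C$. For all $n,d\ge1$, $g\ge0$ and $s\ge2$ there is an example with $\mult_xf^*D=d(2g-1+s)$.}
\smallskip

For $D=\{1+z_1+\dots+z_n=0\}$ in $(\C^*)^n$ we have $d=1$, and the constant is that of [BM86] and [Vo85]. The compactification can be removed from the statement. Any non-zero effective divisor is pulled back from the quotient by its connected stabilizer, so the next result covers all divisors.

\begin{corollary}\label{intrinsic}
For an effective divisor $D$ on $A$ with finite stabilizer, the inequality of the Main Theorem holds with $d$ the number of common points, counted with multiplicity, of $n$ general translates of $D$.
\end{corollary}

For abelian varieties let $N(g,n,d)$ be the best bound in [NW04, Theorem 1.1]. It is the largest multiplicity that occurs for compact curves of genus $g$ and ample effective divisors with $D^n=d$. Here $d=n!\,h$, where $h=h^0(A,\cO(D))$.

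\begin{theorem}\label{abelian}
For all $g,n,h\ge1$,
\[
h(2g-1)\le N(g,n,n!\,h)\le 2^{2n-1}h(2g-1).
\]
Moreover $\sum_{x\in T}\mult_xf^*D\le2^{2n-1}h\chi_T$ for every finite set $T$ and every $f:\bar C\to A$ whose image is not contained in $D$.
\end{theorem}

Now let $A$ be any abelian variety over $K=\C(\bar C)$, and let $D$ be an ample effective divisor on $A$. For $x\in\bar C$ let $\lambda_x$ be the N\'eron function of $D$, normalized to have infimum $0$ on $A(\bar K_x)$; see [Lg83, Ch.~11]. At a place of good reduction, $\lambda_x(P)$ is the intersection multiplicity of the section $P$ with the closure of $D$. The sum $h_D=\sum_x\lambda_x$, averaged over conjugates for algebraic points, is the N\'eron--Tate height of $\cO(D)$ plus a constant. Thus $h_D$ extends to $A(\bar K)$, is invariant under translation by torsion points, and is non-negative. Put
\[
\eta=\inf_{A(\bar K)}h_D .
\]
This is a height of $D$ up to translation. It vanishes when $(A,D)$ is constant.

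\begin{theorem}\label{family}
Let $n=\dim A$ and $d=D^n$. Let $T$ be a finite set containing the places of bad reduction, with $\chi_T\ge0$. Then every $P\in A(K)$ outside $D$ satisfies
\[
\sum_{x\in T}\lambda_x(P)\le(n+1)(2n+1)!\;d\,(\chi_T+5\eta).
\]
\end{theorem}

If $T$ also contains all places where $P$ meets $D$, the left side is $h_D(P)$. This gives Buium's conjecture [Gao26, Proposition 1.4] for ample $D$ with explicit and uniform constants.

{\em Remark.} We do not determine the best factor in front of $d(2g-1+s)$. The examples in \S\ref{examples} show that it lies between $n$ and $\binom{n+1}{2}$. We make no claim that the constant in Theorem \ref{family} is sharp.

\section{Basic idea}

The translates of the graph of $f$ are the leaves of a foliation of $C\times A$. Its cotangent bundle comes from $K_{\bar C}(S)$, however large the degree of $f$ may be. Differentiating an equation of $D$ up to $n$ times along the leaves gives a section of a vector bundle of rank $n+1$. Such successive derivatives are the basis of the multiplicity estimates of Nesterenko [Ne96], Gabrielov [Gab97] and Binyamini [Bi14]. The difficulty is that the section may vanish on a large set.

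To overcome it we differentiate by $t\,\partial/\partial t$ at the points of $T$. The ideal of all derivatives then has, over each such point, a Rees valuation on which it is at least as large as the multiplicity in question. This valuation contributes at least that much to the top Chern class of the bundle. All other contributions are non-negative, as in the positivity theory of Fulton and Lazarsfeld. The top Chern class is the right side of the Main Theorem.

For non-constant abelian varieties the foliation lives on the universal vector extension, as in the work of Manin and Buium. Theorem \ref{abelian} has a separate proof by a Wronskian.

\section{Basic notions}

\subsection{Nef bundles}

Projective bundles are bundles of lines. We write $J\langle\Delta\rangle$ for the twist of a vector bundle $J$ by a $\Q$-divisor $\Delta$. Pull-backs, quotients and extensions of nef twisted bundles are nef. The top Chern class of a nef twisted bundle of rank $k$ has non-negative degree on every subvariety of dimension $k$. See [La04, Theorems 6.2.12 and 8.2.1].

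\begin{lemma}\label{chern}
Let $E\to Z$ be a surjective morphism of projective varieties of dimensions $\nu$ and $\nu-r$. Let $0\to J'\to J\to J''\to0$ be an exact sequence of bundles on $Z$, where $J'\langle\Delta\rangle$ and $J''\langle\Delta\rangle$ are nef of ranks $\nu-r$ and $r+1$. Let $\Lambda\subset J_E$ be a line subbundle which induces a dominant rational map $E\to\P(J'')$. Then
\[
\int_Ec_\nu\bigl((J_E/\Lambda)\langle\Delta\rangle\bigr)\ge\int_Zc_{\nu-r}(J'\langle\Delta\rangle).
\]
\end{lemma}

\begin{proof}
All bundles below are twisted by $\Delta$. After blowing up $E$, the map $\Lambda\to J''$ vanishes on a Cartier divisor $R$, and $\Lambda'=\Lambda(R)$ is a subbundle of $J''$. On $R$ the line bundle $\Lambda$ is a subbundle of $J'$. Multiply the identity
\[
\frac1{c(\Lambda)}=\frac1{c(\Lambda')}+\frac R{c(\Lambda)c(\Lambda')}
\]
by $c(J')c(J'')$. In degree $\nu$ this gives
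\[
\int_Ec_\nu(J/\Lambda)=\int_Ec_{\nu-r}(J')c_r(J''/\Lambda')+\int_Rc_{\nu-1}(J'/\Lambda\oplus J''/\Lambda').
\]
The last term is non-negative. The class $c_r$ of the universal quotient on $\P(J'')$ has degree one on the fibers. So the first term on the right is $\int_Zc_{\nu-r}(J')$ times the degree of $E\to\P(J'')$.
\end{proof}

\begin{lemma}\label{positive}
Let a connected complex Lie group act on a smooth projective variety $W$ with a Zariski open orbit. Let $B$ be a nef and big divisor. Then $B^{\dim Z}\cdot Z\ge1$ for every subvariety $Z$ which meets the open orbit.
\end{lemma}

\begin{proof}
Write $B$ as the sum of an ample and an effective $\Q$-divisor. Some translate of $Z$ is not contained in the support of the latter, so $B$ is nef and big on that translate. The intersection number is thus a positive integer.
\end{proof}

\subsection{Jets along a derivation}

Let $X$ be a smooth projective variety of dimension $\nu+1$. Let $L$ and $M$ be line bundles, $\delta:\cO_X\to M$ a non-zero derivation, and $\sigma\ne0$ a section of $L$. In local frames, $\delta$ is a vector field $\partial$ and $\sigma$ is a function. Under a change of frames $\partial$ becomes $b\partial$ and $\sigma$ becomes $a\sigma$, where $a,b$ are units, and
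\[
(b\partial)^i\circ a=ab^i\partial^i+\sum_{j<i}a_{ij}\partial^j .
\]
These triangular matrices, for $0\le i\le r$, define a bundle $J^r$ of rank $r+1$ with a global section $j^r\sigma=(\sigma,\partial\sigma,\dots,\partial^r\sigma)$. There are exact sequences
\[
0\to L\otimes M^r\to J^r\to J^{r-1}\to0 .
\]
The functions $\partial^i\sigma$, for all $i\ge0$, generate a coherent ideal $I\subset\cO_X$. It is independent of the frames and stable under $\partial$.

Let $\pi:X\to\bar C$ be a morphism. We call $p\in X$ a {\em simple point} if, in suitable holomorphic coordinates $(t,\zeta_1,\dots,\zeta_\nu)$ centered at $p$ and a suitable frame of $M$,
\begin{equation}\label{simple}
\partial=t\frac{\partial}{\partial t}+\sum_{i,j}b_{ij}\zeta_j\frac{\partial}{\partial\zeta_i}.
\end{equation}
Here $t$ is required to come from a coordinate on $\bar C$, and $(b_{ij})$ is a constant nilpotent matrix. The germ $\{\zeta=0\}$ is called the {\em axis}.

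\section{The key inequality}

We keep the notation just introduced.

\begin{proposition}\label{key}
Let $p_x\in\pi^{-1}(x)$ be simple points, for $x$ in a finite subset of $\bar C$. Suppose that $\sigma$ has finite order $m_x$ at $p_x$ along the axis. Let $\Delta$ be an effective $\Q$-divisor such that the classes $\ell_i=L+\Delta+iM$, $0\le i\le\nu$, are nef. Suppose that
\begin{equation}\label{integral}
\ell_{r+1}\cdots\ell_\nu\cdot Z\ge1
\end{equation}
for every subvariety $Z\subset\pi^{-1}(x)$ of dimension $\nu-r$ through $p_x$. Then
\[
\sum_xm_x\le\ell_0\ell_1\cdots\ell_\nu .
\]
\end{proposition}

Let $X'\to X$ be the normalized blow-up of $I$, and put $u_i=\partial^i\sigma/\sigma$.

\begin{lemma}\label{rees}
Let $p$ be a simple point at which $\sigma$ has order $m$ along the axis, $0<m<\infty$. There is a prime divisor $E\subset X'$ with the following properties.
\begin{enumerate}
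\item Its image $Z\subset X$ contains $p$ and lies in a fiber of $\pi$.
\item $\ord_EI=\ord_E\sigma\ge m$.
\item If $r=\nu-\dim Z$, the restrictions of $u_1,\dots,u_r$ to $E$ are algebraically independent over $\C(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each $\cO_p/\mathfrak m_p^k$, formula (\ref{simple}) is the Jordan decomposition of $\partial$. So $t\,\partial/\partial t$ acts there as a polynomial in $\partial$. By Krull's intersection theorem it preserves $I_p$. Hence
\[
t^m\frac{\partial^m\sigma}{\partial t^m}=\prod_{j=0}^{m-1}\Bigl(t\frac{\partial}{\partial t}-j\Bigr)\sigma\in I_p .
\]
Since $\partial^m\sigma/\partial t^m$ is a unit at $p$, we get $t^m\in I_p$. On the axis $\partial$ is $t\,d/dt$, so the restriction of $I$ to the axis is exactly $(t^m)$.

Lift the axis to a germ at a point $p'\in X'$, and let $a$ generate $I\cO_{X'}$ at $p'$. Then $t^m/a$ is regular at $p'$ and has order zero along the lifted axis. So it is a unit. Let $E$ be a component of $\{a=0\}$ through $p'$. Then $t$ vanishes on $E$, and $\ord_EI=m\ord_Et\ge m$. This proves 1 and the inequality in 2.

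Since $\partial I\subset I$, the vector field $\partial$ lifts to the blow-up of $I$. It lifts further to $X'$, because in characteristic zero a derivation of a Noetherian domain preserves the integral closure [Se66]. Let $\varpi$ be a uniformizer of $\cO_{X',E}$. The ideal $I\cO_{X',E}=(\varpi^k)$ is stable under $\partial$, and $k>0$, so $\partial\varpi\in(\varpi)$. Therefore $\partial$ does not decrease $\ord_E$, and $\ord_EI=\ord_E\sigma$. It also follows that $\partial$ induces a derivation of $\C(E)$ which preserves $\C(Z)$.

Denote the restrictions of the $u_i$ to $E$ by the same letters, and put $F_i=\C(Z)(u_1,\dots,u_i)$. Normalization is finite, so $\C(E)$ is algebraic over $\bigcup_iF_i$. The relation
\[
u_{i+1}=\partial u_i+u_1u_i
\]
gives $\partial F_i\subset F_{i+1}$. Take the first $i\ge0$ for which $u_{i+1}$ is algebraic over $F_i$. The algebraic closure of $F_i$ in $\C(E)$ is stable under $\partial$ and contains $u_1$. Hence it contains every $u_j$. So $u_1,\dots,u_i$ is a transcendence basis of $\C(E)$ over $\C(Z)$, and $i=r$.
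\end{proof}

{\it Proof of Proposition \ref{key}.}
We may discard the points with $m_x=0$. Take a birational morphism $\mu:X''\to X$, with $X''$ smooth, projective and dominating $X'$, on which the zero scheme of $j^\nu\sigma$ becomes a divisor $G$. There is an exact sequence of bundles
\[
0\to\cO(G)\to\mu^*J^\nu\to Q\to0 .
\]
The twisted bundle $J^\nu\langle\Delta\rangle$ is an iterated extension of the $\ell_i$. So it is nef, and so is $Q\langle\mu^*\Delta\rangle$. By the Whitney formula
\[
\ell_0\cdots\ell_\nu=(G+\mu^*\Delta)\cdot c_\nu(Q\langle\mu^*\Delta\rangle),
\]
and every component of $G+\mu^*\Delta$ contributes non-negatively.

Let $E_x\subset X''$ be the strict transform of the divisor given by Lemma \ref{rees} at $p_x$. These divisors lie in different fibers of $\pi$, and $E_x$ has multiplicity at least $m_x$ in $G$. At its generic point the subbundle $\cO(G)$ is spanned by $(1,u_1,\dots,u_\nu)$. So the induced rational map $E_x\to\P(J^r|_Z)$ is dominant. Apply Lemma \ref{chern} with $J''=J^r|_Z$. It gives
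\[
E_x\cdot c_\nu(Q\langle\mu^*\Delta\rangle)\ge\ell_{r+1}\cdots\ell_\nu\cdot Z\ge1 .
\]
The proposition follows. {\it Q.E.D.}

\section{Proof of the Main Theorem}

\subsection{The inequality}

Let $v_1,\dots,v_n$ be a basis of $\Lie A$, regarded as vector fields on $\bar A$. Let $\omega_1,\dots,\omega_n$ be the pull-backs by $f$ of the dual invariant $1$-forms. Invariant forms are logarithmic, so $\omega_i\in H^0(\bar C,K_{\bar C}(S))$. They are not all zero, whence $\chi_T\ge\chi_S\ge0$. On $X=\bar C\times\bar A$ put
\[
L=\mathrm{pr}_2^*\cO(\bar D),\qquad M=\mathrm{pr}_1^*K_{\bar C}(T),\qquad
\delta a=d_{\bar C}\,a+\sum_iv_i(a)\,\omega_i .
\]
Let $\sigma$ be the section defining $\bar C\times\bar D$, and let $\Delta=0$. Both $L$ and $M$ are nef.

For $x\in T\setminus S$ put $p_x=(x,f(x))$. Near this point use the coordinates $(t,\zeta)$ for which $(t,f(t)+\exp\zeta)$ is the corresponding point of $X$. In the frame $dt/t$ we have $\partial=t\,\partial/\partial t$. So $p_x$ is simple, its axis is the graph of $f$, and $m_x=\mult_xf^*D$. On a fiber every $\ell_i$ restricts to $\bar D$, so (\ref{integral}) follows from Lemma \ref{positive}. Finally $L^{n+1}=0$, $M^2=0$ and $L^nM=d\chi_T$. Proposition \ref{key} gives
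\[
\sum_{x\in T\setminus S}\mult_xf^*D\le\prod_{i=0}^n(L+iM)=\binom{n+1}2d\chi_T .
\]

\subsection{Examples}\label{examples}

Let $s\ge2$ and $e=2g-1+s$. The product of the cycles $(1\,2\cdots e)$ and $(1\,2\cdots2g+1)$ is an $e$-cycle. By Riemann's existence theorem there is a covering $\varphi:\bar C\to\P^1$ of degree $e$, branched only over $\infty,0,1$, with these two cycles as monodromy at $\infty$ and $0$. It is totally ramified at a point $x$ over $1$. The curve $\bar C$ has genus $g$, and $S=\varphi^{-1}\{0,\infty\}$ has $s$ points. In $(\C^*)^n$ take
\[
D=\{(1-z_1)^d+(1-z_2)+\dots+(1-z_n)=0\},\qquad f=(\varphi,1,\dots,1).
\]
The Newton polytope has normalized volume $d$. On a smooth projective toric variety refining its normal fan, the closure $\bar D$ is nef and $\bar D^n=d$. We have $\mult_xf^*D=de$. This completes the proof of the Main Theorem. Note that $D$ is smooth and irreducible when $n\ge2$.

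For $d=1$, the map $f=(\varphi,\varphi^2,\dots,\varphi^n)$ and the hyperplane whose equation pulls back to $(1-\varphi)^n$ give multiplicity $ne$.

\subsection{Proof of Corollary \ref{intrinsic}}

Let $A_0$ be the abelian quotient of $A$. The direct image of $\cO_A$ on $A_0$ is a sum of line bundles $P_u$, indexed by the characters of the maximal torus. Since $\Pic A_0\to\Pic A$ is onto, $D$ is defined by a finite sum $\sum\sigma_u$ of non-zero sections $\sigma_u\in H^0(A_0,L_0\otimes P_u)$, for some $L_0$. Compactify $A$ by a smooth projective fan refining the normal fan of the convex hull of these $u$. On each orbit the closure $\bar D$ is cut out by the partial sum over a face, which is non-zero. So $\bar D$ contains no orbit. Hence it is nef, and $n$ general translates meet only inside $A$, in $\bar D^n$ points.

Let $Z\subset A$ be a subvariety of positive dimension. Some translate of $D$ meets $Z$ without containing it, for otherwise $Z-Z$ would stabilize the support of $D$. Induction on $\dim Z$, using nefness, gives $\bar D^{\dim Z}\cdot\bar Z>0$. In particular $\bar D^n>0$, and the Main Theorem applies. {\it Q.E.D.}

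\section{Abelian varieties}

We prove Theorem \ref{abelian}. A Wronskian built from translations is also used by Dolce and Zucconi [DZ26], to bound the singularities of $f(\bar C)$.

Let $\sigma$ be the section of $L=\cO(D)$ defining $D$. Write $\tau_a$ for translation by $a$, and $f_a=\tau_a\circ f$. Let $R_k$ be the maximum over $a\in A$ of the dimension of $f_a^*H^0(A,L^k)$. It is attained for general $a$.

\begin{lemma}\label{doubling}
$R_2\le2^nR_1$.
\end{lemma}

\begin{proof}
Write $L=\psi^*L_0$, with $\psi:A\to A_0$ an isogeny and $L_0$ a principal polarization [Mu70, \S23]. Then $H^0(L^2)$ is the sum of the spaces $\psi^*H^0(L_0^2\otimes\alpha)$, where $\alpha$ runs over the finite kernel of $\psi^*$ on $\Pic^0A_0$. Each of them has dimension $2^n$. The lines
\[
H^0(L_0\otimes\beta^{-1})\cdot H^0(L_0\otimes\beta\otimes\alpha),\qquad\beta\in\Pic^0A_0,
\]
span $H^0(L_0^2\otimes\alpha)$, since their span is stable under the theta group, which acts irreducibly. So $2^n$ general elements $\beta_j$ suffice for all $\alpha$ at once. If $\vartheta_j$ spans $\psi^*H^0(L_0\otimes\beta_j^{-1})$, it follows that
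\[
H^0(L^2)=\sum_{j=1}^{2^n}\vartheta_j\cdot H^0(L\otimes\psi^*\beta_j).
\]
Each $L\otimes\psi^*\beta_j$ is a translate of $L$. So each summand pulls back under $f_a$ to a space of dimension at most $R_1$.
\end{proof}

Put $R=R_2$. Choose $R$ sections of $L^2$ whose pull-backs by $f_a$ are independent for general $a$. Let $\Phi:\bar C\times A\to A$ be the map $(t,a)\mapsto f_a(t)$. The Wronskian in $t$ of the pulled-back sections is a non-zero section of $\Phi^*L^{2R}\otimes K_{\bar C}^{R(R-1)/2}$. Let $w_x$ be its order along $\{x\}\times A$. A general fiber of $\Phi$ is a copy of $\bar C$ on which $\Phi^*L$ is trivial. Therefore
\[
\sum_{x\in T}w_x\le\binom R2(2g-2).
\]
Fix a general $a$. Let $\alpha_0(x)<\dots<\alpha_{R-1}(x)$ be the orders of vanishing at $x\in T$ in the space $f_a^*H^0(L^2)$. Then $w_x=\sum_i(\alpha_i(x)-i)$, so
\[
\sum_{x\in T}\sum_i\alpha_i(x)\le\binom R2\chi_T .
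\]
By the theorem of the square, $L^2\cong\tau_{-a}^*L\otimes\tau_a^*L$. Hence $f_a^*H^0(L^2)$ contains the subspace $f^*\sigma\cdot f_{2a}^*H^0(L)$, of dimension $R_1$. So at least $R_1$ of the $\alpha_i(x)$ are $\ge\mult_xf^*D$. By Lemma \ref{doubling} and $R\le2^nh$ we obtain
\[
\sum_{x\in T}\mult_xf^*D\le\frac{R(R-1)}{2R_1}\chi_T\le2^{2n-1}h\chi_T .
\]

For the lower bound let $E$ be an elliptic curve. The permutations $j\mapsto j+1$ and $j\mapsto-j$ of $\Z/(2g-1)$ have a full cycle as commutator. They define a covering $\varphi:\bar C\to E$ of degree $2g-1$ and genus $g$, totally ramified over $0$. On $A=E^n$ take
\[
D=h\,\mathrm{pr}_1^*[0]+\sum_{i\ge2}\mathrm{pr}_i^*[0],\qquad f=(\varphi,b,\dots,b),\quad b\ne0 .
\]
Then $D^n=n!\,h$, and $f^*D$ has a point of multiplicity $h(2g-1)$. {\it Q.E.D.}

{\em Remark.} For $g=1$ and $L=L_1^k$ the factor $2^{2n-1}$ can be replaced by $(1+1/k)^n$. Apply the argument to $L_1^{k+1}\cong\tau_{-a}^*L\otimes\tau_{ka}^*L_1$. All $w_x$ vanish, so $\alpha_i(x)=i$, and $\mult_xf^*D<h^0(L_1^{k+1})=(1+1/k)^nh$.

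\section{Abelian varieties over a function field}

We prove Theorem \ref{family}. After a translation we may assume $P=0$. The extension $K(A[k])$ is unramified outside $T$. So passing to it multiplies both sides of the inequality by its degree. We do this for a sufficiently divisible $k$ whenever convenient. The local monodromies then become unipotent. The ramification index at a place which remains bad can be made divisible by any given integer.

\subsection{Degenerations}

We recall the standard description of a semistable degeneration. See [Mu72], [FC90, Ch.~II, III, VI], [K\"u98] and [Gu10, \S4] for the uniformization and the models, and [We98], [FRSS17] for N\'eron functions and theta series. Let $t$ be a coordinate on a small disc $U$ around $x$.

(a) {\em Uniformization.} Over $U^*$ the fibers are $\C^n/(\Z^n+\Omega(t)\Z^n)$, where $\Z^n$ is isotropic for the polarization and
\[
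2\pi i\,\Omega(t)=B\log t+\Omega_0(t).
\]
Here $\Omega_0$ is holomorphic on $U$, and $B$ is an integral matrix, which is zero at good places. In the coordinates $w=e^{2\pi iz}$ the family is $(U^*\times(\C^*)^n)/\Z^n$. Put $V=B\R^n$. The map $y(Q)=\ord_tw(Q)$ is a homomorphism from the points with Puiseux coordinates to $V/B\Z^n$. It maps $A[k]$ onto the $k$-torsion subgroup.

(b) {\em Theta series.} The divisor $D$ is given by a series $\theta=\sum_{u\in\Z^n}c_u(t)w^u$, with coefficients meromorphic on $U$. Its functional equation links the coefficients in each coset of a subgroup of finite index, and one coefficient in each coset can be chosen freely. There is a rational quadratic polynomial $q$ on $V$, with positive definite leading form $\|\cdot\|^2$, such that
\[
\lambda_x(Q)=\ord_t\theta(w(Q))+q(\ord_tw(Q)).
\]
The same formula gives a N\'eron function for every series with the same functional equation. We call the periodic function
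\[
\phi(y)=q(y)+\min_u\bigl(\ord_tc_u+\langle u,y\rangle\bigr)
\]
the {\em tropical part}. We have $\lambda_x(Q)\ge\phi(y(Q))$, with equality for suitable $Q$ over every rational $y$. In particular $\phi\ge0$. The maximal domains on which $\phi-q$ is affine form a periodic decomposition of $V$ into rational polytopes, the {\em decomposition of $\theta$}.

(c) {\em Models.} Suppose that finitely many such decompositions are given at each bad place. They have a periodic common refinement, with $0$ as a vertex, whose toric variety $\tilde Y\to U$ is smooth and such that the quotients $\tilde Y/\Z^n$ complete the abelian scheme to a smooth projective variety $Y\to\bar C$. The group $(\C^*)^n$ acts on $Y|_U$. The vertex $0$ gives a reduced component $Y_x$ of the fiber $F_x$, and the zero section meets $Y_x$ in its open orbit.

A rational periodic function $\gamma$ which is affine on the cells defines a vertical $\Q$-divisor $[\gamma]$, with local intersection numbers $\gamma(y(Q))$. It is effective if $\gamma\ge0$. If the refinement is subordinate to the decomposition of $\theta$, the closure $\bar D$ is cut out in each toric chart by $\theta$ divided by a dominant monomial. Its local intersection numbers are therefore $\lambda_x(Q)-\phi(y(Q))$. It is the pull-back of a relatively ample divisor on the model given by the decomposition of $\theta$. So it is nef on $F_x$, and it is big on $Y_x$ if $0$ is a vertex of that decomposition.

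\subsection{A nef extension of $D$}

Fix a bad place $x$. Completing the square, write
\[
q(y)+\langle u,y\rangle=\|y-y_u\|^2-q^*(u).
\]
The points $y_u$ form a translate of a lattice in $V$. From $\phi(y_u)\ge0$ we get $\ord_tc_u\ge q^*(u)$. Hence
\begin{equation}\label{voronoi}
\lambda_x(Q)\ge\Psi_x(y(Q)),\qquad\text{where }\ \Psi_x(y)=\min_u\|y-y_u\|^2 .
\end{equation}
The functional equation makes $\ord_tc_u-q^*(u)$ constant on each coset. After a base change all $q^*(u)$, and $\phi(0)$, are integers. There is then a series $\theta^\circ$ with the same functional equation and with $\ord_tc_u^\circ=q^*(u)$ for all $u$. Its tropical part is $\Psi_x$. Put $\rho_x=\max\Psi_x$, a rational number.

\begin{lemma}\label{radius}
$\sum_x\rho_x\le4\eta$.
\end{lemma}

\begin{proof}
Let $\Psi_x$ attain its maximum at $y_0+y_*$. The triangle inequality gives
\[
\rho_x\le2\Psi_x(y_0+y)+2\Psi_x(y_0+y_*-y)
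\]
for all $y$. So $\rho_x$ is at most four times the mean of $\Psi_x$ on $V/B\Z^n$; compare [GMR05]. Choose $Q$ with $h_D(Q)<\eta+\varepsilon$. Given $k$, we may add a torsion point to $Q$ so that $Q+A[k]$ misses $D$. All points of this coset have the same height. Average (\ref{voronoi}) over them and their conjugates, sum over $x$, and let $k\to\infty$. The sum of the means of the $\Psi_x$ is thus at most $\eta+\varepsilon$.
\end{proof}

Choose a vertex $b$ of the decomposition of $\theta^\circ$. After a further base change there is a torsion section $\beta$ with $y(\beta)=b$. Let $D'_x$ be the translate by $-\beta$ of the divisor of $\theta^\circ$, defined over $U^*$. Its tropical part is $\psi_x(y)=\Psi_x(y+b)$, and $0$ is a vertex of its decomposition. Take a model $Y$ as in (c), adapted to $D$ and to all $D'_x$. Write $\phi_x$ for the tropical part of $D$ at $x$. The function $\phi_x-\psi_x$ is affine on the cells, so we may define
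\[
L=\bar D+\sum_x\phi_x(0)Y_x,\qquad
\ell=\bar D+\sum_x[\phi_x-\psi_x+\rho_x],
\]
with sums over the bad places. The divisor $L$ is integral and effective, and it meets the zero section with multiplicity $\lambda_x(0)$ at every place. The difference $\Delta=\ell-L$ is effective, because $\phi_x\ge0$ and $\psi_x\le\rho_x$.

\begin{lemma}\label{nef}
The class $\ell$ is nef, and $\ell^{n+1}\le5(n+1)d\eta$. Every subvariety $Z$ of a fiber which meets the zero section satisfies $\ell^{\dim Z}\cdot Z\ge1$.
\end{lemma}

\begin{proof}
On a good fiber $\ell$ is an ample integral class. At a bad place, a multiple of $D-D'_x$ is the divisor of a meromorphic function. The same multiple of the difference of the N\'eron functions is the order of that function, up to a constant. By (c) it follows that $\ell$ and $\bar D'_x$ are $\Q$-linearly equivalent over $U$. So $\ell$ is nef on $F_x$, and on $Y_x$ it is numerically an integral big divisor. Lemma \ref{positive} gives the last assertion.

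The height defined by $\ell$ has local terms $\lambda_x(Q)+\rho_x-\psi_x(y(Q))$ at the bad places, and $\lambda_x(Q)$ at the others. By Lemma \ref{radius},
\[
0\le h_D\le h_\ell\le h_D+4\eta .
\]
This holds also on $D$, as one sees by moving $D$ in its linear equivalence class. Thus $\ell$ is nef.

Let $F$ be the class of a fiber, and suppose $\ell^{n+1}>(n+1)ad$ with $a>0$ rational. By Siu's criterion [La04, Theorem 2.2.15], $\ell-aF$ is big. So $h_\ell\ge a$ on a dense open subset of $A$. But the points with $h_D<\eta+\varepsilon$ are Zariski dense, being stable under torsion translations. Hence $a\le5\eta$.
\end{proof}

\subsection{The universal vector extension}

Let $\mathcal H_\Z$ be the local system of first homology groups over the good places. The quotient $\mathcal E=(\mathcal H_\Z\otimes\cO)/\mathcal H_\Z$ maps onto the abelian scheme. It is a torsor under the Hodge bundle $\omega=\ker(\mathcal H_\Z\otimes\cO\to\Lie A)$. In the notation of (a), a point of $\mathcal E$ with flat coordinates $(a,v)\in\C^n\times\C^n$ maps to $z=a+\Omega(t)v$. So
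\[
\mathcal E|_{U^*}=(U^*\times(\C^*)^n\times\C^n)/\Z^n,
\]
where $\Z^n$ acts on the last coordinate $v$ by translations. Hence $\mathcal E$ extends over $Y|_U$ as $(\tilde Y\times\C^n)/\Z^n$. This is a torsor under the canonical extension of $\omega$, which we again call $\omega$. It corresponds to an exact sequence
\[
0\to\omega_Y\to\mathcal V\to\cO_Y\to0 .
\]
Put $X=\P(\mathcal V)$, of dimension $2n+1$. The divisor $H=X\setminus\mathcal E$ belongs to $|\cO_X(1)|$.

The flat sections of $\mathcal E$ are the leaves of a foliation. The lift of $t\,\partial/\partial t$ along them is
\[
t\frac\partial{\partial t}+\sum_i\bigl((B+t\Omega_0')v\bigr)_i\,w_i\frac\partial{\partial w_i}.
\]
The toric vector fields $t\,\partial/\partial t$ and $w_i\,\partial/\partial w_i$ are regular on $\tilde Y$, and the coefficients are linear in $v$. At a good place the expression is divisible by $t$. So the foliation defines a derivation
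\[
\delta:\cO_X\to M=K_{\bar C}(T)\otimes\cO_X(H).
\]
For $x\in T$ let $p_x$ be the point $t=0$, $w=1$, $v=0$. In the coordinates $t$, $v$ and $\xi=\log w-\Omega_0(t)v$, the vector field becomes
\[
t\frac\partial{\partial t}+\sum_i(Bv)_i\frac\partial{\partial\xi_i}.
\]
Thus $p_x$ is a simple point, whether $x$ is good or bad, and its axis is the zero section.

\begin{lemma}
The line bundle $M$ is nef, and $\deg\omega\ge0$.
\end{lemma}

\begin{proof}
The logarithmic Higgs bundle $\omega\oplus\Lie A$ is semistable of degree zero [Si90]. As $\Lie A$ is a Higgs subbundle, $\deg\omega\ge0$. Suppose that $\omega$ has a semistable subbundle $W$ of slope $>\chi_T$. The image of $W\otimes K_{\bar C}(T)^{-1}$ in $\Lie A$ under the Higgs field has non-negative degree. Together with $W$ it forms a Higgs subsheaf of positive degree, which is impossible. So $\omega^*\otimes K_{\bar C}(T)$ is nef. Hence $\mathcal V^*\otimes K_{\bar C}(T)$ is nef, and $M$ is a quotient of its pull-back.
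\end{proof}

\subsection{Proof of Theorem \ref{family}}

Pull back $L$, $\Delta$ and $\ell$ to $X$. We apply Proposition \ref{key} with $\nu=2n$ and $\ell_i=\ell+iM$. These classes are nef, and $m_x=\lambda_x(0)$.

To check (\ref{integral}), let $Z$ be a subvariety of a fiber through $p_x$, of dimension $k$. Let $Z'\subset Y$ be its image, of dimension $k'$. For $i\ge1$ both $\ell_i-\ell$ and $\ell_i-M$ are nef. So the left side of (\ref{integral}) is at least $\ell^{k'}M^{k-k'}\cdot Z$. This is $\ell^{k'}\cdot Z'$ times the degree of a general fiber of $Z\to Z'$, and is at least $1$ by Lemma \ref{nef}.

The Chern classes of $\mathcal V$ come from $\bar C$. So the direct image of $M^{n+j}$ on $Y$ is $1$ for $j=0$, is $((n+1)\chi_T-\deg\omega)F$ for $j=1$, and vanishes otherwise. Let $e_j$ be the $j$-th elementary symmetric function of $1,\dots,2n$, so that $e_j\le(2n+1)!$. Then
\begin{align*}
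\sum_{x\in T}\lambda_x(0)\le\prod_{i=0}^{2n}(\ell+iM)
&=e_n\,\ell^{n+1}+e_{n+1}\,d\bigl((n+1)\chi_T-\deg\omega\bigr)\\
&\le(n+1)(2n+1)!\;d\,(5\eta+\chi_T).
\end{align*}
{\it Q.E.D.}

\section{Application}

The finiteness theorem of [NW04, \S8] can now be made quantitative.

\begin{theorem}
Let $C$ be affine, of genus $g\ge1$. Let $D$ be an ample effective divisor on a complex abelian variety $A$ of dimension $n$, and put $d=D^n$ and $b=\binom{n+1}2d\chi_S$. If every morphism $C\to D$ is constant, then the number of non-constant morphisms $C\to A\setminus D$ is at most
\[
d\binom{b+s}{s}\bigl(1+2\sqrt b\bigr)^{2gn}.
\]
\end{theorem}

\begin{proof}
Such a morphism extends to $f:\bar C\to A$. The Main Theorem, applied to $\bar C$ with $T=S$, gives $\deg f^*D\le b$. Up to translation, the morphisms $\bar C\to A$ form a lattice of rank at most $2gn$. On it, $\deg f^*D$ is a positive definite quadratic form with integer values. Packing balls of radius $1/2$, we find at most $(1+2\sqrt b)^{2gn}$ classes of degree $\le b$.

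Fix a non-constant $f$, and an effective divisor $\mathfrak d$ of degree $\deg f^*D$ supported in $S$. There are at most $\binom{b+s}s$ choices for $\mathfrak d$. No translate of $f(\bar C)$ lies in $D$. So $\{a:f_a^*D=\mathfrak d\}$ is the zero set of a section of the bundle $\mathcal W$ with fibers $H^0(\mathfrak d,f_a^*\cO(D))$. This set is compact, and for $t\in C$ the map $a\mapsto f_a(t)$ embeds it in the affine variety $A\setminus D$. Hence it is finite.

The bundle $\mathcal W$ is an iterated extension of translates of $\cO(D)$, so $\mathcal W^*\otimes\cO(D)$ is nef. Let $G$ be the exceptional divisor on the blow-up of the zero scheme. Then $D-G$ is a quotient of this nef bundle, and $(D-G)^n\ge0$. This says that the sum of the multiplicities of the zeros is at most $d$.
\end{proof}

\end{document}
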